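\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Chabauty's theorem for symmetric powers]{Chabauty's theorem for symmetric powers and low degree points on modular curves}
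\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending to all large prime levels a pattern found in examples by Box, Gajovi\'c and Goodman, we prove that $X_0^+(N)$ is the only obstruction to the finiteness of the symmetric Chabauty set of $X_0(N)$ in every degree $d\leq N^{1/2-\eps}$. For an arbitrary curve of genus $g$ and Mordell--Weil rank $r$, we prove an analogue of Chabauty's theorem for the $d$th symmetric power. If $r<g-1-\binom{d-1}{2}$, the Chabauty set is finite outside finitely many sums of algebraic curves, each lying in a translate of a proper abelian subvariety of the Jacobian. For quadratic and cubic points this is exactly Siksek's rank condition. When the rank is smaller still, all the exceptional families come from maps to curves of lower genus.
\end{abstract}
\maketitle

\section{Introduction}
This article grew out of a question raised by the computations of Box, Gajovi\'c and Goodman \cite{BGG}: when is the set cut out by symmetric Chabauty finite, and what can its infinite part look like? We answer this for arbitrary curves under a condition on the rank (Theorem \ref{thm:main}). For modular curves of large prime level we give a sharper answer, with no condition on the rank.

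For a curve $X$ over a number field $K$, a point of degree $d$ gives a $K$-rational point of the symmetric power $X^{(d)}$. These rational points lie in the \emph{Chabauty set}, the common zero set of the $p$-adic integrals that vanish on the Mordell--Weil group (see \S\ref{sec:int}). Write $\rho\colon X_0(N)\to X_0^+(N)$ for the quotient by the Atkin--Lehner involution $w$.

\begin{theorem}\label{thm:modular}
For each $\eps>0$ there is an effectively computable $N_0$ such that the following holds for all primes $N\geq N_0$ and all $d\leq N^{1/2-\eps}$.
\begin{itemize}
\item[(i)] For every prime $p$, the Chabauty set in $X_0(N)^{(d)}(\Q_p)$ is contained in finitely many sets
\[
P+\rho^*X_0^+(N)^{(e)}(\Q_p),\qquad e\geq 0,\quad P\in X_0(N)^{(d-2e)}(\Q_p).
\]
\item[(ii)] The points of degree $d$ on $X_0(N)$ that are not pullbacks from $X_0^+(N)$ lie in an effectively computable finite set. For odd $d$ this covers all points of degree $d$.
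\end{itemize}
\end{theorem}

The theorem follows from a description of all fibres of the map from $X_0(N)^{(d)}$ to the winding quotient (Theorem \ref{thm:fibres}).

Let $g$ be the genus of $X$ and $r$ the rank of its Jacobian. For $d=1$, Chabauty \cite{Cha} proved that the Chabauty set is finite when $r<g$, and Coleman \cite{Col} bounded its size. Following work of Klassen, Siksek \cite{Sik} turned this into a method for $X^{(d)}$. His condition
\begin{equation}\label{eq:siksek}
r<g-(d-1)
\end{equation}
provides at least $d$ equations in $d$ variables. It does not imply finiteness, because a map $\rho\colon X\to C$ can place an infinite part of
\begin{equation}\label{eq:family}
P+\rho^*C^{(e)}
\end{equation}
inside the Chabauty set. Siksek gave a criterion for the residue discs meeting $\rho^*C$, and the partially relative method of \cite{BGG} treats the families \eqref{eq:family} and their sums. These criteria are verified one residue disc at a time. They do not predict whether there are other infinite families, which could even be transcendental.

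The same difficulty arises in counting. The bounds of Park \cite{Par}, as used by Gunther and Morrow \cite{GM} and extended by Vemulapalli and Wang \cite{VW}, rest on an assumption about the dimensions of the analytic zero sets. Caro and Pasten \cite{CP} obtained a bound without such an assumption for surfaces when $r\leq1$. Dogra \cite{Dog} and Hast \cite{Has} showed that Ax--Schanuel theorems constrain the Zariski closures of Chabauty loci. We take that idea as our first step, and then determine the shape of the subvarieties that can occur. Theorem \ref{thm:main} gives three conclusions, under the hypotheses
\[
r<g-1-\tbinom{d-1}{2},\qquad r<g-d(d-1),\qquad r<\frac{g}{2d^2}-d
\]
respectively. Under the first, the infinite part lies in finitely many sums of algebraic curves. Under the second, it is governed by one correspondence on $X$ that does not depend on $p$. Under the third, it lies in finitely many families \eqref{eq:family}.

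The third hypothesis is far too strong for $X_0(N)$, whose rank is expected to be about $g/2$. Here the classical results concern the map to a quotient of rank zero near the cusps, where Kamienny \cite{Kam} and Merel \cite{Mer} proved it to be a formal immersion. VanderKam \cite{Van} used moments of $L$-functions to prove the corresponding linear independence in characteristic zero for $d\leq N^{1/2-\eps}$. Away from the cusps, Parent \cite{Pare} studied the case $d=2$ and bounded the heights of the quadratic points not coming from $X_0^+(N)$. Theorem \ref{thm:fibres} concerns the whole symmetric power, in VanderKam's range.

These results stop short of a classification of the low degree points. We do not identify the finite set in Theorem \ref{thm:modular}, and we prove no new bound for torsion or isogenies. An effective form of Vojta's conjecture in bounded degree and an explicit form of Serre's uniformity conjecture have recently been announced; see the accounts in \cite{Mel} and \cite{Tur}. We use neither. The former would give another route to computing algebraic points, as in Theorem \ref{thm:modular} (ii). Neither statement describes the Chabauty set or the geometric fibres.

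\section{A Chabauty theorem for symmetric powers}
In this section $X$ is a smooth, projective, geometrically connected curve of genus $g\geq2$ over a number field $K$. We write $J$ for its Jacobian and $r$ for the rank of $J(K)$.

\subsection{Differentials and integration}\label{sec:int}
Fix a place $v$ of $K$ above a prime $p$, of good or bad reduction, and an embedding $K_v\subset\C_p$. We identify the regular differentials on $X$ with the invariant differentials on $J$. The logarithm of $J$ gives a pairing $(\om,x)\mapsto\int_x\om$, which is linear in $\om$ and additive in $x$. For a divisor $D$ on $X$ we put
\[
\int_D\om:=\frac{1}{2g-2}\int_{[(2g-2)D-(\deg D)K_X]}\om .
\]
This is additive in $D$, and $P\mapsto\int_P\om$ is a locally analytic primitive of $\om$.

Let $\cV\subset H^0(X_{K_v},\Omega)$ be the space of differentials whose integrals vanish on $J(K)$. Its codimension is at most $r$. The \emph{Chabauty set} is
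\[
\cZ_v^{(d)}:=\Big\{D\in X^{(d)}(K_v)\;\Big|\;\int_D\om=0\text{ for all }\om\in\cV\Big\}\supset X^{(d)}(K).
\]

Varieties in this section are over $\C_p$, which we identify with $\C$ when we use Hodge theory. Let $Z\subset X^d$ be a closed irreducible subvariety, with coordinate maps $\phi_1,\ldots,\phi_d$. Put $D(z)=\sum_i\phi_i(z)$, choose $z_0\in Z$, and let $B(Z)\subset J$ be the abelian subvariety generated by the classes $[D(z)-D(z_0)]$. The images of the maps
\begin{equation}\label{eq:sum}
Z^j\to B(Z),\qquad (z_1,\ldots,z_j)\mapsto\sum_{i=1}^j[D(z_i)-D(z_0)]
\end{equation}
are closed and irreducible, and increase strictly until they fill $B(Z)$. So \eqref{eq:sum} is surjective, hence generically smooth, for $j\geq\dim B(Z)$. It follows that
\begin{equation}\label{eq:vanish}
\om|_{B(Z)}=0\iff \phi_1^*\om+\cdots+\phi_d^*\om=0\text{ on the smooth locus of }Z.
\end{equation}

\subsection{An overview of the method}
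The Zariski closure $Z$ of an infinite analytic component of the Chabauty set has small $B(Z)$, by a theorem of Ax. By \eqref{eq:vanish}, many differentials then have trace zero along $Z$. We use this in three ways. Taylor expansion at a general point of $Z$ shows that the coordinates $\phi_i$ cannot be pairwise independent. Intersection theory on $X\times X$ bounds the degree of a relation between two of them. Finally, if $B(Z)$ is very small, the fibres of \eqref{eq:sum} give a linear system too large to map $X$ birationally.

\subsection{The main theorem}
An irreducible curve $\Gamma\subset X\times X$ has \emph{bidegree} $(m,n)$ if its two projections have degrees $m$ and $n$. Let $\Sigma_d$ be the union of the irreducible curves $\Gamma$, other than the diagonal, such that
\[
\Gamma^2<0\quad\text{and}\quad m+n\leq 2(g-1)(d-1)^2 .
\]
Curves of bounded degree fall into finitely many numerical classes, and a class of negative self-intersection contains at most one irreducible curve. Hence $\Sigma_d$ is a finite union, and it is defined over $K$.

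\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $v$ be any finite place of $K$.
\begin{itemize}
\item[(1)] Suppose that $r<g-1-\binom{d-1}{2}$. Then all but finitely many points of $\cZ_v^{(d)}$ lie in a finite union of varieties
\[
P+Y_1+\cdots+Y_k .
\]
Here $P$ is an effective divisor and each $Y_c\subset X^{(e_c)}$ is an irreducible curve with $e_c\geq2$. The image of each such variety in $\mathrm{Pic}^d(X)$ lies in a translate of an abelian subvariety of dimension at most $r+1+\binom{k-1}{2}<g$.
\item[(2)] Suppose that $r<g-d(d-1)$. Then all but finitely many $D\in\cZ_v^{(d)}$ satisfy $D\geq Q+Q'$ for some $(Q,Q')\in\Sigma_d$.
\item[(3)] Suppose that $g>2d^2(r+d)$. Then all but finitely many points of $\cZ_v^{(d)}$ lie in a finite union of varieties $P+\rho^*C^{(e)}$, where $\rho\colon X\to C$ has degree at least $2$ and $C$ has genus at most $2e^2(r+d)$.
\end{itemize}
\end{theorem}
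The proof is given in \S\ref{sec:proof}.

\begin{remark}
For $d=2$ and $d=3$ the hypothesis of (1) is exactly \eqref{eq:siksek}. In these degrees, Siksek's condition therefore forces the Zariski closure of the Chabauty set to have dimension at most one. This applies to the cubic points on all six curves of \cite{BGG}.
\end{remark}

\begin{remark}
If $\Sigma_d$ is empty and $r<g-d(d-1)$, then (2) says that the Chabauty set is finite at every place. Putting $d=1$ in this inequality gives Chabauty's condition.
\end{remark}

\subsection{The Zariski closure of the Chabauty set}
We use the following form of Ax's theorem; see \cite{Ax} or \cite[Theorem 3.8]{Kir}.

\begin{theorem}[Ax]\label{thm:ax}
Let $B\neq0$ be an abelian variety over an algebraically closed field $k$ of characteristic zero. Let $y\in B(k[[t_1,\ldots,t_m]])$ specialise to $0$ and lie in no proper abelian subvariety of $B$. Then $k(y,\log y)$ has transcendence degree at least $\dim B+1$ over $k$.
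\end{theorem}

\begin{proposition}\label{prop:closure}
All but finitely many points of $\cZ_v^{(d)}$ lie in the images of finitely many closed irreducible subvarieties $Z\subset X^d$ of positive dimension, each satisfying
\begin{equation}\label{eq:ax}
\dim B(Z)\leq r+\dim Z-1 .
\end{equation}
\end{proposition}
\begin{proof}
Let $F$ be the compositum of the extensions of $K_v$ of degree at most $d$. This is a finite extension, and every point of $X^{(d)}(K_v)$ lifts to $X(F)^d$. Cover the compact set $X(F)^d$ by finitely many closed polydiscs, each inside an affine open subset, on which the functions $\sum_i\int_{P_i}\om$ for $\om\in\cV$ are convergent power series. On each polydisc their zero set is an affinoid over $\C_p$, so it has finitely many irreducible components.

Let $W$ be a component of positive dimension, with its reduced structure, and let $Z$ be its Zariski closure. Choose a smooth point $z_0$ of $W$. The coordinate ring of $W$ embeds in its completion $\C_p[[t_1,\ldots,t_m]]$ at $z_0$. This gives a point $z$ of $Z$ over the power series ring that lies in no proper closed subset of $Z$.

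Put $B=B(Z)$ and $y=[D(z)-D(z_0)]$. If $B=0$ then \eqref{eq:ax} is clear. Otherwise Theorem \ref{thm:ax} applies to $y$. The field $\C_p(y)$ has transcendence degree at most $\dim Z$. The equations of $W$ say that $\cV$ annihilates $\log y$, so $\log y$ lies in a subspace of dimension at most $r$ defined over $\C_p$. Hence $\dim B+1\leq\dim Z+r$.
\end{proof}

\subsection{Two lemmas on sums of differentials}
The first lemma is a version of Bol's bound for the rank of a web, with the classical proof; see \cite{PP}.

\begin{lemma}\label{lem:web}
Let $Z$ be an irreducible variety of dimension $n\geq1$, and let $\pi_c\colon Z\dashrightarrow C_c$ for $1\leq c\leq k$ be dominant rational maps to smooth projective curves. Suppose that $(\pi_c,\pi_{c'})$ is dominant whenever $c\neq c'$, and that $(\pi_1,\ldots,\pi_k)$ is generically finite onto its image. Then
\[
\mathcal{A}:=\Big\{(\eta_c)\in\bigoplus_cH^0(C_c,\Omega)\;\Big|\;\sum_c\pi_c^*\eta_c=0\Big\}
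\]
has dimension at most $\binom{k-n+1}{2}$.
\end{lemma}
\begin{proof}
Let $z\in Z$ be a general point, $t_c$ a uniformiser at $\pi_c(z)$, and $\lambda_c$ the differential of $\pi_c^*t_c$ at $z$. The $\lambda_c$ are non-zero, pairwise non-proportional, and span the cotangent space. So they define $k$ distinct points spanning $\P^{n-1}$. The span of $\lambda_1^j,\ldots,\lambda_k^j$ has dimension $H(j)$, where $H$ is the Hilbert function of these points. We have $H(1)=n$, and $H$ increases strictly until it reaches $k$. Thus $H(j)\geq\min(k,n+j-1)$.

Given $(\eta_c)\in\mathcal{A}$, write $\eta_c=\mathrm{d}F_c(t_c)$ with $F_c(0)=0$. Then $\sum_cF_c(\pi_c^*t_c)=0$ in the completed local ring at $z$. Let $\mathcal{A}_j$ be the subspace on which every $F_c$ vanishes to order at least $j$. Taking terms of degree $j$ embeds $\mathcal{A}_j/\mathcal{A}_{j+1}$ in the space of linear relations among the $\lambda_c^j$. Since $\mathcal{A}_1=\mathcal{A}$ and $\bigcap_j\mathcal{A}_j=0$, we obtain
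\[
\dim\mathcal{A}\leq\sum_{j\geq1}\max(0,k-n+1-j)=\binom{k-n+1}{2}.\qedhere
\]
\end{proof}

Give the regular differentials on any complex curve the inner product $i\int\om\wedge\overline{\om'}$, so that pushforward is adjoint to pullback. For an operator $u$ on $H^0(X,\Omega)$, put $\|u\|^2=\tr(u^*u)$. An irreducible curve $\Gamma\subset X\times X$ of bidegree $(m,n)$ with $m,n\geq1$ gives the operator $u_\Gamma=p_{1*}p_2^*$, where $p_1,p_2$ are the projections from its normalisation.

\begin{lemma}\label{lem:corr}
We have $\Gamma^2=2mn-2\|u_\Gamma\|^2$ and $\|u_\Gamma\|^2\leq mn+(g-1)\min(m,n)$.
\end{lemma}
\begin{proof}
The equality is the Lefschetz formula for the intersection of two correspondences, since the trace of $u_\Gamma^*u_\Gamma$ on $H^1(X,\C)$ is $2\|u_\Gamma\|^2$. Adjunction and the Riemann--Hurwitz formula give
\[
\Gamma^2+(2g-2)(m+n)=2p_a(\Gamma)-2\geq(2g-2)\max(m,n),
\]
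and the inequality follows.
\end{proof}

Let $t$ be a self-adjoint operator on $H^0(X,\Omega)$, with orthonormal eigenvectors $\om_i$ and eigenvalues $t_i$. For non-constant maps $\phi,\phi'\colon C\to X$ from a smooth projective curve, define
\[
[\phi,\phi']_t:=\re\sum_it_i\langle\phi^*\om_i,\phi'^*\om_i\rangle .
\]
If $(\phi,\phi')$ maps $C$ with degree $\delta$ onto a curve $\Gamma$ of bidegree $(m,n)$, then
\begin{equation}\label{eq:pairing}
\deg\phi=\delta m,\qquad\deg\phi'=\delta n,\qquad[\phi,\phi']_t=\delta\re\tr(tu_\Gamma).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It suffices to treat one subvariety $Z$ from Proposition \ref{prop:closure}. Write $n=\dim Z$, $B=B(Z)$ and $b=\dim B$.

\smallskip
(1) Call two non-constant coordinates $\phi_i,\phi_j$ equivalent if $(\phi_i,\phi_j)$ maps $Z$ onto a curve. Suppose that there are $k$ classes, of sizes $e_1,\ldots,e_k$. The coordinates in the class $c$ map $Z$ onto a curve in $X^{e_c}$. Let $C_c$ be its normalisation and $Y_c$ its image in $X^{(e_c)}$. Then $Z$ maps into $P+Y_1+\cdots+Y_k$, where $P$ is the sum of the constant coordinates. Let $B'$ be the abelian subvariety generated by the differences of points of this sum.

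For a differential $\om$ on $X$, let $\eta_c$ be the sum of its pullbacks to $C_c$ along the coordinates in the class $c$. By \eqref{eq:vanish}, if $\om$ vanishes on $B$ then $(\eta_c)$ lies in the space $\mathcal{A}$ of Lemma \ref{lem:web}. If moreover all $\eta_c$ are zero, then $\om$ vanishes on $B'$. Together with \eqref{eq:ax}, this gives
\[
\dim B'\leq b+\dim\mathcal{A}\leq r+n-1+\binom{k-n+1}{2}.
\]
If $n=1$ then $k=1$, and the right-hand side is $r$. For $2\leq n\leq k$ the right-hand side is non-increasing in $n$. So in all cases $\dim B'\leq r+1+\binom{k-1}{2}$, which is less than $g$ because $k\leq d$. A class of size one would give $Y_c=X$ and $B'=J$. Hence every $e_c$ is at least $2$.

\smallskip
(2) Let $t$ be the orthogonal projection onto the differentials that vanish on $B$. By \eqref{eq:ax}, its rank $a=g-b$ satisfies
\[
a\geq g-r-d+1>(d-1)^2 .
\]
Take $z\in Z$, and let $C$ be the normalisation of an irreducible curve in $Z$ through $z$. Renumber the coordinates so that $\phi_1,\ldots,\phi_s$ are those that are non-constant on $C$, and let $k_i$ be the degree of $\phi_i$ on $C$. By \eqref{eq:vanish},
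\[
0=\sum_{i,j\leq s}[\phi_i,\phi_j]_t=a\sum_{i\leq s}k_i+2\sum_{i<j\leq s}[\phi_i,\phi_j]_t .
\]
Thus $s\geq2$. Since $\sum_{i<j}(k_i+k_j)\leq(d-1)\sum_ik_i$, some pair $i<j$ satisfies
\[
-[\phi_i,\phi_j]_t\geq\frac{a}{d-1}\cdot\frac{k_i+k_j}{2}.
\]
Let $\Gamma$ be the image of $C$ under $(\phi_i,\phi_j)$, let $(m_1,m_2)$ be its bidegree, and put $M=(m_1+m_2)/2$. The pairing is negative, so $\Gamma$ is not the diagonal. Since $\|t\|^2=a$, equation \eqref{eq:pairing} and the Cauchy--Schwarz inequality give
\[
\|u_\Gamma\|^2\geq\frac{aM^2}{(d-1)^2}\geq M^2+\frac{M^2}{(d-1)^2}.
\]
Now apply Lemma \ref{lem:corr}, noting that $m_1m_2\leq M^2$. The equality there gives $\Gamma^2<0$, and the inequality gives $M\leq(g-1)(d-1)^2$. So $\Gamma\subset\Sigma_d$, and $(\phi_i(z),\phi_j(z))\in\Sigma_d$.

\smallskip
(3) We use Castelnuovo's bound, as Abramovich and Harris \cite{AH} and Kadets and Vogt \cite{KV} did for abelian varieties in $W_d(X)$. Remove the constant coordinates, whose sum is $P$, so that $D(z)$ now has degree $d'\leq d$. Put $m=2b+2$. At a general point of $Z^m$, the map \eqref{eq:sum} is smooth already in any $b$ of the $m$ variables. Hence the component $F$ of the fibre of $Z^m\to B$ through such a point dominates $Z^{b+2}$ under the projection to any $b+2$ factors.

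The divisors $D(z_1)+\cdots+D(z_m)$ with $(z_1,\ldots,z_m)\in F$ belong to one complete linear system, of degree $md'$. It has no base points, because a general such divisor avoids any given point. Its dimension is at least $b+2$, because it has a member through $b+2$ general points. Let $\rho\colon X\to C$ be the resulting map onto the normalisation of the image of $X$.

For a general point of $F$, the images under $\rho$ of the supports of the $D(z_i)$ are pairwise disjoint, since $F$ dominates each $Z^2$. The sum of the $D(z_i)$ is a pullback along $\rho$, so each of them is a pullback. As $F$ dominates $Z$, it follows that $D(z)\in\rho^*C^{(e)}$ for all $z\in Z$, where $e=d'/\deg\rho$.

By Castelnuovo's bound, a non-degenerate irreducible curve of degree $\nu$ in $\P^s$ with $s\geq2$ has geometric genus at most $\nu^2/(2s-2)$. So the genus of $C$ is at most
\[
\frac{(me)^2}{2(b+1)}=2e^2(b+1)\leq2e^2(r+d)<g .
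\]
In particular $\deg\rho\geq2$.\hfill$\blacksquare$

\section{Correspondences of small degree}
For the rest of the article $N$ is a large prime and $X=X_0(N)$. To pass from Theorem \ref{thm:main} (2) to Theorem \ref{thm:modular}, we first identify the curves of small degree on $X\times X$ over $\C$.

For $n$ prime to $N$, let $T_n^\circ\subset X\times X$ be the correspondence given by cyclic isogenies of degree $n$. It is irreducible of bidegree $(\psi(n),\psi(n))$, where $\psi(n)=n\prod_{\ell\mid n}(1+1/\ell)$. In terms of the usual Hecke correspondences,
\begin{equation}\label{eq:primitive}
T_n^\circ=\sum_{k^2\mid n}\mu(k)\,T_{n/k^2}.
\end{equation}
We need two known facts. The ring $\mathrm{End}(J_0(N)_\C)$ is commutative, by Ribet \cite{Rib}. The gonality of $X_\C$ is at least $7(N+1)/800$, by Abramovich \cite{Abr}.

\begin{proposition}\label{prop:hecke}
Let $\Gamma\subset X\times X$ be an irreducible curve over $\C$ of bidegree $(m,m')$, with $1\leq\min(m,m')\leq N/700$. Then $\Gamma=T_n^\circ$ or $\Gamma=wT_n^\circ$ for some $n<N$.
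\end{proposition}

\begin{remark}
The first step below adapts the argument of Kenku and Momose \cite{KM} for automorphisms. Correspondences that commute with a Hecke correspondence were studied by Clozel and Ullmo \cite{CU}; we prove directly what we need.
\end{remark}

\begin{proof}
After transposing, we may assume that the divisors $\Gamma(x)$ have degree $m\leq N/700$. The correspondences $T_2\Gamma$ and $\Gamma T_2$ induce the same endomorphism of $J_0(N)$. So for all $x,y\in X$ the effective divisors
\[
T_2\Gamma(x)+\Gamma T_2(y)\quad\text{and}\quad\Gamma T_2(x)+T_2\Gamma(y)
\]
are linearly equivalent. Their degree $6m$ is less than the gonality, so they are equal. For fixed $y$ and general $x$, the terms in $x$ and the terms in $y$ have disjoint supports. Hence $T_2\Gamma=\Gamma T_2$ as correspondences. As $T_2$ is symmetric, it also commutes with the transpose of $\Gamma$.

A finite subset of $X$ that is stable under $T_2$ consists of cusps, because for $\tau$ in the upper half plane $\HH$ the points $2^j\tau$ have infinite image in $X$. For a cusp $c$ we have $T_2\Gamma(c)=3\Gamma(c)$, so $\Gamma(c)$ is supported on the cusps. The same holds for the transpose. Therefore $\Gamma\cap Y_0(N)^2$ is finite over each factor. Let $\widetilde\Gamma\subset\HH\times\HH$ be its inverse image.

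Let $S\subset\mathrm{PGL}_2^+(\Q)$ be the double coset defining $T_2$, which is closed under inversion. The commutation relation says that
\begin{equation}\label{eq:commute}
\bigcup_{\gamma\in S}(1,\gamma)\widetilde\Gamma=\bigcup_{\gamma\in S}(\gamma,1)\widetilde\Gamma ,
\end{equation}
and each side is a finite union. Let $R\subset\HH$ be the branch locus of the first projection from the normalisation of $\widetilde\Gamma$. Its image in $X$ is finite. The corresponding branch locus for the left-hand side of \eqref{eq:commute} is $R$, and for the right-hand side it is $\bigcup_{\gamma\in S}\gamma R$. So the image of $R$ is finite, non-cuspidal and stable under $T_2$, and therefore empty. The same argument applies to the second projection.

Both projections from the normalisation of $\widetilde\Gamma$ are thus unramified. Each becomes finite after dividing the other factor by a torsion-free subgroup of finite index in $\Gamma_0(N)$, so each is a covering map. As $\HH$ is simply connected, every component of $\widetilde\Gamma$ is the graph of some $\gamma\in\mathrm{PSL}_2(\R)$. The double coset of $\gamma$ under $\Gamma_0(N)$ consists of finitely many left cosets and finitely many right cosets. So $\gamma$ lies in the commensurator $\mathrm{PGL}_2^+(\Q)$, and
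\[
m=[\Gamma_0(N):\Gamma_0(N)\cap\gamma^{-1}\Gamma_0(N)\gamma].
\]

The group $\Gamma_0(N)$ fixes an oriented edge $\mathbf e$ of the Bruhat--Tits tree at $N$, and permutes transitively the $N$ other edges at each end of $\mathbf e$. The orbit of $\gamma^{-1}\mathbf e$ has at most $m<N$ elements, so $\gamma^{-1}\mathbf e$ is $\mathbf e$ or its reverse. After composing with $w$ if necessary, $\gamma$ fixes $\mathbf e$. It is then represented by a primitive integer matrix that is upper triangular modulo $N$ and has determinant $n$ prime to $N$. Such a matrix defines $T_n^\circ$, and $n\leq\psi(n)=m<N$.
\end{proof}

\section{Applying the method to modular curves}
Let $f=\sum_na_n(f)q^n$ run over the newforms of weight $2$ for $\Gamma_0(N)$, and let $\om_f$ be the corresponding differentials, scaled to be orthonormal. The winding quotient $J_e$ is the quotient of $J_0(N)$ whose differentials are spanned by the $\om_f$ with $L(f,1)\neq0$. For these forms $w^*\om_f=-\om_f$. The group $J_e(\Q)$ is finite, by the work of Kolyvagin and Logach\"ev \cite{KL}; see \cite{Mer}.

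In the proof of Theorem \ref{thm:main} (2) the operator $t$ was a projection. We now weight it by central $L$-values, so that its traces against Hecke correspondences can be evaluated. Throughout this section $0<\theta\leq1/2$ is fixed. Implied constants are effective and depend only on $\theta$.

\subsection{Choosing the weights}
Put $h_f=1/(4\pi\langle f,f\rangle)$, where $\langle f,f\rangle=\int_{\Gamma_0(N)\backslash\HH}|f|^2\,\mathrm{d}x\,\mathrm{d}y$. Petersson's formula and Weil's bound give
\begin{equation}\label{eq:petersson}
\sum_fh_f\,a_m(f)a_n(f)=m\,\delta_{m,n}+O\big(mn\,(m,n)^{1/2}N^{-3/2}\big)
\end{equation}
for all $m,n\geq1$; see \cite[Lemma 1]{Duk}. We also have $h_f\ll(\log N)/N$, by \cite{HL} and its appendix. Let $t$ be the operator with eigenvalue $t_f=h_fL(f,1)$ on $\om_f$. The following estimates are of the kind proved by Duke \cite{Duk}.

\begin{lemma}\label{lem:moments}
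We have $\|t\|\ll N^{-1/2}\log N$, and for $n<N$ we have
\[
\sum_ft_f\,a_n(f)=1+O(nN^{-1/2+\theta}).
\]
\end{lemma}
\begin{proof}
Put $A_f(x)=\sum_{m\geq1}a_m(f)m^{-1}e^{-2\pi m/x}$. The functional equation gives $L(f,1)=A_f(x)\pm A_f(N/x)$ for all $x>0$.

Take $x=\sqrt N$. By \eqref{eq:petersson},
\[
\sum_fh_fL(f,1)^2\leq4\sum_fh_fA_f(x)^2\ll\log N+N^{-3/2}\sum_{m,n}(m,n)^{1/2}e^{-2\pi(m+n)/x}\ll\log N .
\]
Multiplying by the bound for $h_f$ gives the first claim.

Now take $x=N\log N$, so that $A_f(N/x)\ll N^{-6}$ and this term is negligible. By \eqref{eq:petersson},
\[
\sum_fh_fA_f(x)a_n(f)=e^{-2\pi n/x}+O\Big(nN^{-3/2}\sum_m(m,n)^{1/2}e^{-2\pi m/x}\Big).
\]
The sum over $m$ is at most $x$ times the number of divisors of $n$, and $e^{-2\pi n/x}=1+O(n/N)$. This gives the second claim.
\end{proof}

Define $\kappa(n)=\mu(n)^2/\psi(n)$, and call $n$ \emph{smooth} if all its prime factors are less than $N$.

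\begin{proposition}\label{prop:gram}
Let $\phi,\phi'\colon C\to X$ be non-constant maps from a smooth projective complex curve, and let $\Gamma$ be the image of $(\phi,\phi')$. Then
\[
\frac{[\phi,\phi']_t}{\sqrt{\deg\phi\,\deg\phi'}}=O(N^{-1/2+\theta})+
\begin{cases}
\kappa(n)&\text{if }\Gamma=T_n^\circ\text{ with $n$ smooth},\\
-\kappa(n)&\text{if }\Gamma=wT_n^\circ\text{ with $n$ smooth},\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $(m,m')$ be the bidegree of $\Gamma$. By \eqref{eq:pairing}, the left-hand side is $\re\tr(tu_\Gamma)/\sqrt{mm'}$.

Suppose that $\min(m,m')>N/700$. Since $g-1\leq N/12$, Lemma \ref{lem:corr} gives $\|u_\Gamma\|^2\leq60\,mm'$. So the left-hand side is $O(\|t\|)$, which is absorbed in the error term by Lemma \ref{lem:moments}. The main term, if there is one, is $O(1/N)$.

Otherwise $\Gamma$ is $T_n^\circ$ or $wT_n^\circ$ with $n<N$, by Proposition \ref{prop:hecke}. From \eqref{eq:primitive} and Lemma \ref{lem:moments} we get
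\[
\tr(tu_{T_n^\circ})=\sum_{k^2\mid n}\mu(k)+O(nN^{-1/2+\theta})=\mu(n)^2+O(nN^{-1/2+\theta}),
\]
and we divide by $\psi(n)\geq n$. Composing with $w$ changes the sign, because $w^*\om_f=-\om_f$ whenever $t_f\neq0$.
\end{proof}

\subsection{A lemma on products of trees}
The main terms in Proposition \ref{prop:gram} occur with both signs, and we must show that they cannot cancel. Let $\cT_\ell$ be the $(\ell+1)$-regular tree, and put $\cT=\prod_{\ell<N}\cT_\ell$, the product being over primes. For $x,y\in\cT$, put $n(x,y)=\prod_\ell\ell^{\,\mathrm{dist}(x_\ell,y_\ell)}$.

\begin{lemma}\label{lem:trees}
If $\xi\colon\cT\to\R$ is supported on at most $d$ points, then
\[
\sum_{x,y\in\cT}\kappa(n(x,y))\,\xi(x)\xi(y)\gg(\log N)^{-8/\theta}\,d^{-\theta}\sum_{x\in\cT}\xi(x)^2 .
\]
\end{lemma}
\begin{proof}
Define $s>2$ by $1-2/s=\theta$, and write $|\cdot|_s$ for the $\ell^s$-norm. For a finitely supported function $a\geq0$ on a single tree $\cT_\ell$, put
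\[
Q_\ell(a)=\sum_xa_x^2-\frac{2}{\ell+1}\sum_{\text{edges }xy}a_xa_y .
\]
We claim that $Q_\ell(a)\geq c_\ell|a|_s^2$, where
\[
c_\ell=\max\Big(1-\frac{2\sqrt\ell}{\ell+1},\;1-\frac{8}{\theta(\ell+1)}\Big)>0 .
\]
The adjacency operator of $\cT_\ell$ has norm $2\sqrt\ell$ and $|a|_s\leq|a|_2$, which gives the first bound. For the second, scale $a$ so that $|a|_2=1$, and write $\max_xa_x^2=1-\delta$. The edges at a vertex where the maximum is attained contribute at most $\sqrt{(\ell+1)\delta}$ to the sum over edges. The other edges contribute at most $\sqrt\ell\,\delta$. Using $1-\theta\delta\geq1/2$, we find that
\[
Q_\ell(a)\geq1-4\sqrt{\frac{\delta}{\ell+1}}\geq1-\theta\delta-\frac{4}{\theta(\ell+1)}\geq(1-\theta\delta)\Big(1-\frac{8}{\theta(\ell+1)}\Big).
\]
Since $|a|_s^2\leq(1-\delta)^\theta\leq1-\theta\delta$, the claim follows.

The kernel $\kappa(n(x,y))$ is a product over $\ell$ of factors equal to $1$, $1/(\ell+1)$ or $0$, according as $\mathrm{dist}(x_\ell,y_\ell)$ is $0$, $1$ or larger. We show by induction on the number of trees that its quadratic form is at least $\big(\prod_\ell c_\ell\big)|\xi|_s^2$. Single out one tree $\cT_\ell$. By induction, the remaining factors define an inner product on the finitely supported functions on the remaining trees. For $x\in\cT_\ell$, let $a_x$ be the norm of $\xi(x,\cdot)$ for this inner product. By the Cauchy--Schwarz inequality the full quadratic form is at least $Q_\ell(a)\geq c_\ell|a|_s^2$. Inserting the inductive lower bound for each $a_x$ completes the step.

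Finally, $\prod_{\ell<N}c_\ell\gg(\log N)^{-8/\theta}$ by Mertens' theorem, and $|\xi|_s^2\geq d^{-\theta}|\xi|_2^2$ by H\"older's inequality.
\end{proof}

\subsection{The fibres over the winding quotient}
Call an effective divisor on $X$ \emph{free} if it contains no divisor $\rho^*Q$ with $Q$ a point of $X_0^+(N)$. This is an open condition. Every effective divisor can be written uniquely as $P+\rho^*Q$ with $P$ free and $Q$ effective. Let $\pi(D)$ be the image of $[D-(\deg D)\infty]$ in $J_e$. Since $w$ acts as $-1$ on $J_e$, the point $\pi(\rho^*Q)$ depends only on $\deg Q$.

\begin{theorem}\label{thm:fibres}
Let $\eps>0$, let $N$ be a prime that is sufficiently large in terms of $\eps$, and let $d\leq N^{1/2-\eps}$. Then every fibre of $\pi\colon X^{(d)}\to J_e$ over $\C$ contains only finitely many free divisors. Consequently every fibre is a finite union of varieties $P+\rho^*X_0^+(N)^{(e)}$ with $e\geq0$.
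\end{theorem}
\begin{proof}
We may assume that $\eps<1/2$, and we take $\theta=\eps/2$. Suppose that some fibre contains infinitely many free divisors. Then there are a smooth projective curve $C$ and maps $\phi_1,\ldots,\phi_d\colon C\to X$, not all constant, whose sum is generically free and has constant image in $J_e$. Discard the constant maps. The remaining ones satisfy $\sum_i\phi_i^*\om_f=0$ whenever $t_f\neq0$, and $\phi_j\neq w\phi_i$ for all $i,j$.

Call two non-constant maps $C\to X$ equivalent if together they map $C$ onto $T_n^\circ$ for some smooth $n$. A non-constant map gives an elliptic curve over $\overline{\C(C)}$ with endomorphism ring $\Z$. Hence each equivalence class embeds in $\cT$, in such a way that the maps corresponding to $x$ and $y$ are related by a cyclic isogeny of degree $n(x,y)$. The involution $w$ permutes the classes. It fixes none of them, as a fixed class would give an endomorphism of degree $Nn$ with $N\nmid n$.

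Choose one class from each pair exchanged by $w$. If $\phi_i$ does not lie in a chosen class, replace it by $w\phi_i$, counted with coefficient $-1$. No terms cancel, because $\phi_j\neq w\phi_i$. We obtain a non-zero integer-valued function $\nu$, supported on at most $d$ maps in the chosen classes, such that $\sum_\phi\nu(\phi)\phi^*\om_f=0$ whenever $t_f\neq0$. Therefore
\[
\sum_{\phi,\phi'}\nu(\phi)\nu(\phi')\,[\phi,\phi']_t=0 .
\]

Put $\xi(\phi)=\nu(\phi)\sqrt{\deg\phi}$ and apply Proposition \ref{prop:gram}. Its second case does not occur for maps in chosen classes. The main terms thus come only from pairs in the same class, and Lemma \ref{lem:trees} applies to each class. The error terms contribute
\[
\ll N^{-1/2+\theta}\Big(\sum_\phi|\xi(\phi)|\Big)^2\leq dN^{-1/2+\theta}\sum_\phi\xi(\phi)^2 .
\]
Dividing by $d^{-\theta}\sum_\phi\xi(\phi)^2$, we conclude that
\[
(\log N)^{-8/\theta}\ll d^{1+\theta}N^{-1/2+\theta}\leq N^{-\eps/4}.
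\]
This is false once $N$ exceeds an effective bound depending on $\eps$, which proves the first assertion. The second follows by writing $D=P+\rho^*Q$ and applying the first in each degree $d-2e$.
\end{proof}

\section{Results}
\subsection{Points of degree $d$ on $X_0(N)$}
\begin{proof}[Proof of Theorem \ref{thm:modular}]
(i) Since $J_e(\Q)$ is finite, $\cV$ contains all differentials coming from $J_e$. So if $D$ lies in the Chabauty set, then $\pi(D)$ has logarithm zero and belongs to the finite group $J_e(\Q_p)_{\mathrm{tors}}$. Write $D=P+\rho^*Q$ with $P$ free. By uniqueness, $P$ and $Q$ are defined over $\Q_p$. There are finitely many possibilities for $\deg P$ and $\pi(P)$, and hence for $P$, by Theorem \ref{thm:fibres}.

(ii) Let $D$ be the sum of the conjugates of a point of degree $d$. If $D$ is not free, it contains $x+wx$ for some $x\neq wx$. Galois acts transitively on the points of $D$ and commutes with $w$, so $D$ is then a pullback from $X_0^+(N)$, and $d$ is even.

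Suppose that $D$ is free. Using modular symbols, compute an element $\tau$ of the integral Hecke algebra whose eigenvalue on $f$ is non-zero exactly when $L(f,1)\neq0$. Then $\tau\colon J_0(N)\to\tau J_0(N)$ factors through an isogeny from $J_e$. The finite group $(\tau J_0(N))(\Q)$ injects into its reduction modulo $3$, so it is killed by $M=\#J_0(N)(\F_3)$. Thus $D$ is a free solution of
\[
M\tau[D-d\infty]=0 .
\]
These solutions form a locally closed subset of $X^{(d)}$, whose equations can be found from a model of $X$ and its Hecke correspondences. It meets only finitely many fibres of $\pi$, so it is finite by Theorem \ref{thm:fibres}, and its rational points can be listed by elimination.
\end{proof}

The procedure in (ii) needs no generators of $J_0(N)(\Q)$ and no Mordell--Weil sieve. We make no claim that it is practical.

\subsection{The range of the hypotheses}
We close with two examples concerning Theorem \ref{thm:main} (1).

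\begin{example}
Let $X/\Q$ have genus $2$, a geometrically simple Jacobian of rank $1$, and a rational point $Q$ that is not a Weierstrass point. Near $2Q$ the Abel--Jacobi map is a local isomorphism, so the Chabauty set in $X^{(2)}(\Q_p)$ is infinite there. The only curve in $X^{(2)}$ that maps into a translate of a proper abelian subvariety is the canonical pencil, and it does not pass through $2Q$. So for $d=2$ the rank condition cannot be weakened.
\end{example}

\begin{example}
Let $X$ be a smooth plane curve of degree $d\geq4$, so that $g=\binom{d-1}{2}$. Every section by a $K_v$-rational line lies in the Chabauty set. Any two points of a general line section vary independently, so these divisors do not lie in a finite union of the varieties in Theorem \ref{thm:main} (1). If $r=0$, as for the Fermat quartic over $\Q$, the rank condition fails only by $2$.
\end{example}

We do not know the true range of Theorem \ref{thm:fibres}. Its conclusion fails for $d>\dim J_e$ by a dimension count, and we expect it to hold for $d$ up to a constant multiple of $N$. The proof given here stops at $N^{1/2}$ because it estimates the maps $\phi_i$ only in pairs.

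\end{document}
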